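\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{comm}{Comment}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\e}{\varepsilon}

\title{A short proof of the asymptotic dynamics of\\ almost periodic nonlocal Fisher-KPP equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
Onyido and Shen proved that an almost periodic Fisher-KPP equation with nonlocal dispersal has a strictly positive bounded entire solution exactly when a generalized principal eigenvalue is positive. They also proved that this solution is unique, stable and almost periodic, with frequency module contained in that of the equation. We give a short proof of these results. The difference of two strictly positive solutions satisfies a linear equation of which either solution is a strict super-solution. The resulting estimate yields all the above properties and reduces existence to a lower bound, which follows from connectedness. Neither the part metric nor the extraction of subsequences is needed. The proof also gives an exponential rate of attraction.

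\section{Introduction}

We consider the long time behavior of nonnegative solutions of
\begin{equation}\label{main}
\partial_tu=\K u+uf(t,x,u),\quad x\in\bar D,\qquad
(\K u)(t,x)=\int_D\kappa(y-x)u(t,y)\,dy.
\end{equation}
Here $D$ is either $\R^N$ or a bounded domain, that is, a bounded connected open set. The standing hypotheses are the following.

\medskip
\noindent{\bf (H1)} {\it The kernel $\kappa:\R^N\to[0,\infty)$ is continuous, has integral $1$, and is positive at $0$.}

\medskip
\noindent{\bf (H2)} {\it For $u$ in any bounded set, $f$ and $f_u$ are bounded and uniformly continuous, and $f$ is almost periodic in $t$, and also in $x$ if $D=\R^N$, uniformly in the other variables. There is $M_0>0$ such that $f<-1$ for $u\ge M_0$. For every $u\ge0$, $\sup_{t,x}f_u(t,x,u)<0$.}

\medskip
Equation \eqref{main} models a population whose members can move between distant sites. Its positive solutions were studied for stationary or periodic media in \cite{BaZh,Co,RaSh}, among other works. Shen \cite{Sh} treated general media on the line under a sufficient condition for growth. For almost periodic media, the sharp condition was found by Onyido and Shen \cite{OnSh2}, using the spectral notions of \cite{OnSh1}. The main obstacle is that the flow of \eqref{main} does not smooth its data, so a pointwise limit of solutions need not be continuous in $x$. Our purpose is to prove the theorems of \cite{OnSh2} by an argument in which the limits are uniform from the start.

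\subsection{Principal spectral notions}

Let $X$ and $\mathcal X$ be the spaces of bounded uniformly continuous functions on $\bar D$ and on $\R\times\bar D$. Norms of functions are supremum norms. For $a\in\mathcal X$, let $\Psi(t,s)$ be the solution operator on $X$ of $\partial_tu=\K u+au$, and put
\[
L\phi=-\partial_t\phi+\K\phi+a\phi .
\]
Differential inequalities are required to hold, for each $x$, at almost every $t$.

\begin{definition}[\cite{OnSh1,OnSh2}]
A \emph{test function} is a nonnegative $\phi\in\mathcal X$ such that $\inf_t\phi(t,\cdot)\not\equiv0$ and $\phi(\cdot,x)\in W^{1,1}_{\rm loc}(\R)$ for all $x$. The \emph{generalized principal eigenvalue} and the \emph{top Lyapunov exponent} are
\begin{align*}
\lambda_{PE}(a,D)&=\sup\{\lambda\in\R: L\phi\ge\lambda\phi\text{ for some test function }\phi\},\\
\lambda_{PL}(a,D)&=\limsup_{t-s\to\infty}\frac{\ln\|\Psi(t,s)\|}{t-s}.
\end{align*}
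\end{definition}

We use nothing about these numbers beyond their definitions.

\subsection{Main results}

A \emph{solution} is a differentiable map from an interval into $X$ that satisfies \eqref{main}. It is \emph{entire} if the interval is $\R$, and \emph{strictly positive} if its infimum over all $(t,x)$ is positive. We write $u(t,x;s,u_0)$ for the solution equal to $u_0$ at time $s$. The following statements contain Theorems 1.1--1.3 of \cite{OnSh2}.

\begin{theorem}\label{thm1}
Assume (H1) and (H2), and let $u^*$ be a strictly positive bounded entire solution of \eqref{main}.
\begin{itemize}
\item[(a)] (Uniqueness) There is no other such solution.
\item[(b)] (Almost periodicity) $u^*$ belongs to $\mathcal X$ and is almost periodic in $t$, and also in $x$ if $D=\R^N$, uniformly in the other variables.
\item[(c)] (Stability) For each $u_0\in X$ with $\inf u_0>0$ there are $C,\sigma>0$ such that
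\[
\|u(t,\cdot;t_0,u_0)-u^*(t,\cdot)\|\le Ce^{-\sigma(t-t_0)}\quad\text{for all }t_0\in\R,\ t\ge t_0.
\]
\item[(d)] (Frequency module) $\M(u^*)\subset\M(f)$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm2}
Assume (H1) and (H2), and put $a(t,x)=f(t,x,0)$.
\begin{itemize}
\item[(a)] (Existence) A strictly positive bounded almost periodic solution of \eqref{main} exists if and only if $\lambda_{PE}(a,D)>0$.
\item[(b)] (Nonexistence) If $\lambda_{PL}(a,D)<0$, then $\|u(t,\cdot;0,u_0)\|\to0$ as $t\to\infty$ for every nonnegative $u_0\in X$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm3}
Assume (H1). Let $a$ be bounded and uniformly continuous on $\R\times\R^N$ and almost periodic in $t$ for each $x$. Let $D_1\subset D_2$, where $D_1$ is a bounded domain and $D_2$ is a bounded domain or $\R^N$. Then $\lambda_{PE}(a,D_1)\le\lambda_{PE}(a,D_2)$.
\end{theorem}

\subsection{Comments on the main results}

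We first compare the proof with that of \cite{OnSh2}, the only earlier one known to us.

\begin{comm}[What is simplified]
In \cite{OnSh2}, each property of $u^*$ has its own argument. Uniqueness and stability rest on an imported theorem on the uniform decrease of the part metric (Proposition 2.6 there). Continuity in $x$ rests on a uniqueness theorem for an auxiliary ordinary differential equation and on the Arzel\`a--Ascoli theorem (Lemmas 3.1 and 3.2 there). Almost periodicity rests on limiting equations and Bochner's double sequence criterion.

We replace all of these by the linear estimate of Lemma \ref{key}, which is proved with one explicit barrier. In the existence proof, we replace the inductive geometric bound for iterated kernels (Proposition 2.5 there) by the observation that the lower envelope $g$ of the approximating solutions satisfies $\K g\le mg$ for a constant $m$. The only result we quote, beyond elementary analysis, is the classical criterion for module containment. It is used for Theorem \ref{thm1}(d) alone, as it is in \cite{OnSh2}.
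\end{comm}

Next, we record what is borrowed.

\begin{comm}[Sources of the ideas]
Starting solutions from a large constant in the remote past, and placing almost period translates of a test function beneath them, are taken from \cite{OnSh2}. The use of multiples of a solution as barriers goes back to the theory of concave operators \cite{Kr}. It also underlies the part metric arguments of \cite{KoSh,RaSh,Sh}. In \cite{Sh}, uniform convergence of approximating solutions is obtained from the part metric, and differences of translates are estimated on bounded time intervals to prove uniform continuity. An explicit exponential rate for $u_t=u_{xx}+a(t)u(1-u)$ appears in \cite{SaSh}. Transferring almost periods through a bound on translates is familiar from linear equations with an exponential dichotomy \cite{Fi}. The connectedness step in Lemma \ref{lower} is the usual proof of the nonlocal strong maximum principle.
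\end{comm}

Finally, we compare the statements.

\begin{comm}[Hypotheses and conclusions]
The differentiability and exponential decay of $\kappa$ assumed in \cite{OnSh2} are not needed, nor is almost periodicity in $x$ in Theorem \ref{thm3}. The rate in Theorem \ref{thm1}(c) and the estimate \eqref{shift} below are not in \cite{OnSh2}. For $D=\R^N$, the definition of almost periodicity in \cite{OnSh2} admits two readings. Remarks \ref{rk-def}, \ref{rk-weak} and \ref{rk-example} account for both; the main argument does not depend on them.
\end{comm}

Section 2 contains the definitions and the comparison principle. Sections 3, 4 and 5 prove Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}, in that order.

\section{Preliminary}

\subsection{Almost periodic functions}

\begin{definition}\label{def-ap}
Let $F(t,y)$ be bounded and uniformly continuous on $\R\times Y$, where $Y\subset\R^d$. An \emph{$\e$-period} of $F$ is a number $\tau$ with $\|F(\cdot+\tau,\cdot)-F\|\le\e$. We call $F$ \emph{almost periodic in $t$, uniformly in $y$,} if for each $\e>0$ all sufficiently long intervals contain an $\e$-period. Almost periodicity in $x\in\R^N$ means the same property for each coordinate $x_i$. The \emph{frequency module} $\M(F)$ is the additive group generated by those $\lambda\in\R$ for which
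\[
\lim_{T\to\infty}\frac1T\int_0^TF(t,y)e^{-i\lambda t}\,dt\ne0\quad\text{for some }y\in Y.
\]
\end{definition}

The next statement is the classical module containment theorem; see \cite[Theorem 4.5]{Fi} and, for Banach space valued functions such as $t\mapsto F(t,\cdot)$, \cite[Chapter 3]{LeZh}.

\begin{proposition}\label{module}
Let $F(t,y)$ be almost periodic in $t$, uniformly in $y$, and let $v(t)$ be almost periodic. Suppose that $\|F(\cdot+\tau_n,\cdot)-F\|\to0$ always implies $\|v(\cdot+\tau_n)-v\|\to0$. Then $\M(v)\subset\M(F)$.
\end{proposition}

\begin{remark}\label{rk-def}
Read literally, \cite[Definition 2.1]{OnSh2} asks only for uniform continuity and for almost periodicity at each fixed value of the other variables. If those variables range over a compact set, this is equivalent to Definition \ref{def-ap}, because finitely many almost periodic functions have relatively dense common $\e$-periods. So the two readings agree for bounded $D$. For $D=\R^N$ the literal reading is weaker, and it is the uniform property that is used in \cite{OnSh2} (Step 2 of the proof of Theorem 1.2). We shall see that Theorem \ref{thm1} holds under either reading, whereas Theorem \ref{thm2}(a) is false under the weaker one.
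\end{remark}

We attach two quantities to a bound $M>0$. By (H2), $u\mapsto\sup_{t,x}f_u(t,x,u)$ is continuous and negative on $[0,M]$. Hence there is $\alpha=\alpha(M)>0$ with
\begin{equation}\label{alpha}
f_u(t,x,u)\le-\alpha\quad\text{for }0\le u\le M.
\end{equation}
For $\tau\in\R$ and $z\in\R^N$, with the convention that $z=0$ if $D$ is bounded, put
\[
\omega(\tau,z)=\sup\{|f(t+\tau,x+z,u)-f(t,x,u)|: t\in\R,\ x\in\bar D,\ 0\le u\le M\}.
\]

\subsection{Comparison principle}

The operator $\K$ preserves order and $\K1\le1$. It maps bounded Borel functions into $X$, because translation is continuous in $L^1$. Thus \eqref{main} is an ordinary differential equation in $X$ whose right side is continuous, and Lipschitz in $u$ on bounded sets. Solutions exist locally, are unique, and continue as long as they stay bounded.

A \emph{sub-solution} or \emph{super-solution} satisfies \eqref{main} with $\le$ or $\ge$ in place of equality. In the following standard proposition, $w$ and the sub- and super-solutions are bounded and continuous on $[s,T]\times\bar D$ and absolutely continuous in $t$.

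\begin{proposition}\label{comp}
\begin{itemize}
\item[(1)] If $c(t,x)$ is bounded, $\partial_tw\le\K w+cw$ and $w(s,\cdot)\le0$, then $w\le0$.
\item[(2)] A sub-solution lying below a super-solution at time $s$ stays below it.
\item[(3)] If $u_0\in X$, $0\le u_0\le M$ and $M\ge M_0$, then $u(t,x;s,u_0)$ exists for all $t\ge s$ and takes values in $[0,M]$.
\end{itemize}
\end{proposition}

\begin{proof}
(1) Multiplying $w$ by $e^{\|c\|t}$, we may assume $c\ge0$. Then $p(t)=\sup_xw^+(t,x)$ satisfies $p(t)\le(1+\|c\|)\int_s^tp$, and Gronwall's inequality gives $p=0$.

(2) Apply (1) to the difference, using that $uf(t,x,u)$ is Lipschitz in $u$ on bounded sets.

(3) Apply (2) to the solution $0$ and the super-solution $M$.
\end{proof}

\section{Uniqueness, stability, and frequency module}

In this section we prove the basic estimate and deduce Theorem \ref{thm1} from it.

\begin{lemma}\label{key}
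Let $0<\delta\le M$ and $\gamma=\alpha(M)\delta$. Suppose that $u,v\in C^1([s,\infty),X)$ take values in $[\delta,M]$, that $v$ solves \eqref{main}, and that
\[
\partial_tu=\K u+uf(t,x,u)+r(t,x),\qquad |r|\le\e .
\]
Then, for all $t\ge s$,
\begin{equation}\label{est}
\|u(t)-v(t)\|\le\frac M\delta\Big(e^{-\gamma(t-s)}\|u(s)-v(s)\|+\frac\e\gamma\Big).
\end{equation}
\end{lemma}

\begin{proof}
Put $w=u-v$. By \eqref{alpha}, $f(t,x,u)-f(t,x,v)=-\beta w$ for a bounded function $\beta\ge\alpha$. Subtracting the two equations gives
\begin{equation}\label{lin}
\partial_tw=\K w+cw+r,\qquad c=f(t,x,v)-\beta u .
\end{equation}
On the other hand, the equation for $v$ says that
\[
\partial_tv-\K v-cv=\beta uv\ge\gamma v .
\]
Let $\theta(t)=\delta^{-1}\big(e^{-\gamma(t-s)}\|w(s)\|+\e/\gamma\big)$. Then $\theta v\ge|w|$ at time $s$, and
\[
(\partial_t-\K-c)(\theta v)\ge(\theta'+\gamma\theta)v=\e v/\delta\ge|r| .
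\]
Proposition \ref{comp}(1), applied to $\pm w-\theta v$, yields $|w|\le\theta v\le M\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Choose $\delta>0$ and $M\ge M_0$ with $\delta\le u^*\le M$.

(a) Given a second such solution, enlarge $[\delta,M]$ to contain its values. Apply \eqref{est} with $\e=0$ and let $s\to-\infty$.

(b) The translate $u=u^*(\cdot+\tau,\cdot+z)$ satisfies the equation of Lemma \ref{key} with
\[
r=u\,[f(t+\tau,x+z,u)-f(t,x,u)],\qquad |r|\le M\omega(\tau,z).
\]
Taking $v=u^*$ and letting $s\to-\infty$ in \eqref{est}, we obtain
\begin{equation}\label{shift}
\|u^*(\cdot+\tau,\cdot+z)-u^*\|\le\frac{M^2}{\delta\gamma}\,\omega(\tau,z).
\end{equation}
So every $\e$-period of $f$, in $t$ or in $x_i$, is an $M^2\e/(\delta\gamma)$-period of $u^*$.

It remains to check uniform continuity. Since $\omega(\tau,z)\to0$ as $(\tau,z)\to0$, \eqref{shift} gives it in $t$, and also in $x$ if $D=\R^N$. Let $D$ be bounded and $\e>0$. For some $l$, every $t$ is moved into $[0,l]$ by an $\e$-period of $u^*$. As $u^*$ is uniformly continuous on the compact set $[0,l]\times\bar D$, we get $\sup_t|u^*(t,x)-u^*(t,x')|\le3\e$ whenever $|x-x'|$ is small.

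(c) Enlarge $M$ so that $u_0\le M$, and put $b=\inf u_0/M\in(0,1]$. Since $f$ decreases in $u\ge0$, the function $bu^*$ is a sub-solution, and it lies below $u_0$ at time $t_0$. Hence $b\delta\le u(t,x;t_0,u_0)\le M$ for $t\ge t_0$. Now \eqref{est}, with $\e=0$ and with $b\delta$ in place of $\delta$, gives the claim with $C=M^2/(b\delta)$ and $\sigma=\alpha b\delta$.

(d) By \eqref{shift} with $z=0$, Proposition \ref{module} applies to each $u^*(\cdot,x)$, with $F$ the restriction of $f$ to $0\le u\le M$.
\end{proof}

When $D=\R^N$, the proof of (d) applies equally to the frequencies in each $x_i$.

\begin{remark}\label{rk-weak}
Let $D=\R^N$. Theorem \ref{thm1} remains true if almost periodicity has the weaker meaning of Remark \ref{rk-def} throughout. Parts (a) and (c), and the uniform continuity of $u^*$, did not use almost periodicity.

For (b), fix a line $\ell\subset\R\times\R^N$ parallel to a coordinate axis, and a shift $(\tau,z)$ along it. Put $w=u^*(\cdot+\tau,\cdot+z)-u^*$ and $\chi=(1-\operatorname{dist}(\cdot,\ell)/R)^+$. Then $\chi w$ solves \eqref{lin} with $r$ replaced by $\chi r+w\partial_t\chi+\chi\K w-\K(\chi w)$. The same barrier gives
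\[
\sup_\ell|w|\le\frac M{\delta\gamma}\Big(\|\chi r\|+\frac MR+M\int\kappa(y)\min\{1,|y|/R\}\,dy\Big).
\]
The last two terms tend to $0$ as $R\to\infty$. The first involves $f$ only on a tube with compact cross-section, where the two meanings agree. This proves (b). Part (d) follows from the same bound and Proposition \ref{module} with $F=f/(1+|x|)$, $0\le u\le M$, which is almost periodic in $t$ uniformly in $(x,u)$.
\end{remark}

\section{Existence and nonexistence of strictly positive entire solutions}

In this section $a(t,x)=f(t,x,0)$. We prove a lower bound and then Theorem \ref{thm2}.

\begin{lemma}\label{lower}
If $\lambda_{PE}(a,D)>0$ and $M\ge M_0$, then there is $\delta>0$ such that $u(t,x;s,M)\ge\delta$ for all $s\in\R$, $t\ge s$ and $x\in\bar D$.
\end{lemma}

\begin{proof}
Take $\lambda>0$ and a test function $\phi$ with $L\phi\ge\lambda\phi$. After multiplying $\phi$ by a small constant, we have $\phi\le M$ and $f(t,x,\phi)\ge a-\lambda/2$. Let
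\[
Z=\{0\}\ \text{ if $D$ is bounded},\qquad Z=\{z:\omega(0,z)\le\lambda/2\}\ \text{ if }D=\R^N.
\]
Then $\bar D=Q+Z$ for a compact set $Q\subset\bar D$. In the second case a large cube will do, since $Z$ contains every $z$ whose coordinates $z_i$ are $\lambda/(2N)$-periods of $f$ in $x_i$. Define
\[
g(x)=\inf\{u(t,x+z;s,M): s\in\R,\ t\ge s,\ z\in Z\},\qquad G=\K g .
\]
The function $g$ is upper semicontinuous with values in $[0,M]$. So $G$ is well defined and continuous, with values in $[0,M]$.

For $z\in Z$ we have
\[
\partial_t\phi\le\K\phi+(a-\lambda)\phi\le\K\phi+\phi f(t,x+z,\phi),
\]
so $\phi(t,x-z)$ is a sub-solution of \eqref{main}. By comparison, $g\ge\inf_t\phi(t,\cdot)$. The right side is continuous, nonnegative and not identically zero, and $\kappa(0)>0$. Therefore $G\not\equiv0$.

Choose $m\ge1$ with $f\ge-m$ for $0\le u\le M$. Each function $v(t)=u(t,x+z;s,M)$ in the definition of $g(x)$ satisfies
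\[
v'\ge G(x)-mv,\qquad v(s)=M\ge G(x)/m,
\]
and hence $v\ge G(x)/m$. Taking the infimum, and then applying $\K$, we get
\[
mg\ge G,\qquad mG\ge\K G .
\]
Since $\kappa>0$ near $0$, the second inequality shows that the zero set of $G$ is open in $\bar D$. It is also closed, $\bar D$ is connected, and $G\not\equiv0$. Thus $G>0$ on $\bar D$. By the first inequality and $\bar D=Q+Z$, we may take $\delta=\min_QG/m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
(a) Let $u^*$ be an almost periodic solution with $0<\delta\le u^*\le M$. It is a test function, and \eqref{alpha} gives
\[
Lu^*=[f(t,x,0)-f(t,x,u^*)]u^*\ge\alpha\delta u^* .
\]
Hence $\lambda_{PE}(a,D)\ge\alpha\delta>0$.

Conversely, let $\lambda_{PE}(a,D)>0$, fix $M\ge M_0$, and put $u_n(t)=u(t,\cdot;-n,M)$. By Lemma \ref{lower}, all $u_n$ take values in one interval $[\delta,M]$ with $\delta>0$. By Lemma \ref{key},
\[
\|u_k(t)-u_n(t)\|\le\frac{M^2}\delta e^{-\gamma(t+n)}\quad\text{for }k\ge n,\ t\ge-n .
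\]
So $u_n(t)$ converges in $X$, locally uniformly in $t\in\R$. Passing to the limit in the time-integrated form of \eqref{main}, we see that the limit is an entire solution with values in $[\delta,M]$. It is almost periodic by Theorem \ref{thm1}(b).

(b) Since $f(t,x,u)\le a(t,x)$ for $u\ge0$, Proposition \ref{comp} gives $0\le u(t,\cdot;0,u_0)\le\Psi(t,0)u_0$. If $\lambda_{PL}(a,D)<0$, then $\|\Psi(t,0)\|\to0$.
\end{proof}

\begin{remark}\label{rk-example}
In view of Remark \ref{rk-weak}, the uniformity in Definition \ref{def-ap} is needed in Theorem \ref{thm2} only for the identity $\R^N=Q+Z$. It cannot be dropped there. Let $D=\R$, and let $p:\R\to[0,1]$ be Lipschitz and periodic, with $p=0$ on $[-1,1]$ and $p=1$ on $[2,3]$. Put
\[
f=a-u,\qquad a(t,x)=1-3\sup_{k=0,1,2,\dots}p(2^{-k}t)\,p(2^{-k}x).
\]
Then $a$ is Lipschitz. It is periodic in either variable when the other is fixed, since only finitely many terms are then nonzero. As $a=1$ for $|x|\le1$, any test function $\phi(x)$ supported there shows that $\lambda_{PE}(a,\R)\ge1$.

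However, $a=-2$ on arbitrarily large squares. Given a bounded entire solution $u\ge0$, let $S_R$ be its supremum over the centers of all axis-parallel squares of side $2R$ on which $a=-2$. Integrating $\partial_tu\le\K u-2u$ over a time interval of length $R$ gives $S_{2R}\le S_R/2+o(1)$ as $R\to\infty$. So $S_R\to0$, and $u$ is not strictly positive.
\end{remark}

\section{Monotonicity of $\lambda_{PE}(a,D)$ in the domain}

In this section, subscripts on $\K$ and $L$ indicate the domain.

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $\lambda<\lambda_{PE}(a,D_1)$. Since $\bar D_1$ is compact, $f=a-\lambda-u$ satisfies (H2) on $D_1$. Theorem \ref{thm2}(a) gives an almost periodic solution $u^*\ge\delta>0$ on $\R\times\bar D_1$, and
\[
L_1u^*=(\lambda+u^*)u^*\ge\lambda u^*+\delta^2 .
\]
Choose a continuous $\chi:D_1\to[0,1]$, nonzero and compactly supported, with $\int_{D_1}(1-\chi)$ so small that $\K_1((1-\chi)u^*)\le\delta^2$. Extended by zero, $\phi=\chi u^*$ is a test function on $D_2$. On $D_1$ we have $\K_2\phi\ge\chi\K_2\phi\ge\chi(\K_1u^*-\delta^2)$, and so
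\[
L_2\phi\ge\chi(L_1u^*-\delta^2)\ge\lambda\phi .
\]
Outside $D_1$ we have $L_2\phi=\K_2\phi\ge0=\lambda\phi$. Hence $\lambda_{PE}(a,D_2)\ge\lambda$. Now let $\lambda$ increase to $\lambda_{PE}(a,D_1)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BaZh} P. Bates and G. Zhao, Existence, uniqueness and stability of the stationary solution to a nonlocal evolution equation arising in population dispersal, {\it J. Math. Anal. Appl.}, {\bf 332} (2007), 428--440.

\bibitem{Co} J. Coville, On a simple criterion for the existence of a principal eigenfunction of some nonlocal operators, {\it J. Differential Equations}, {\bf 249} (2010), 2921--2953.

\bibitem{Fi} A. M. Fink, {\it Almost Periodic Differential Equations}, Lecture Notes in Mathematics 377, Springer, 1974.

\bibitem{KoSh} L. Kong and W. Shen, Liouville type property and spreading speeds of KPP equations in periodic media with localized spatial inhomogeneity, arXiv:1308.0531.

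\bibitem{Kr} M. A. Krasnosel'skii, {\it Positive Solutions of Operator Equations}, Noordhoff, Groningen, 1964.

\bibitem{LeZh} B. M. Levitan and V. V. Zhikov, {\it Almost Periodic Functions and Differential Equations}, Cambridge University Press, 1982.

\bibitem{OnSh1} M. A. Onyido and W. Shen, Nonlocal dispersal equations with almost periodic dependence. I. Principal spectral theory, {\it J. Differential Equations}, {\bf 295} (2021), 1--38; corrigendum, {\bf 300} (2021), 513--518.

\bibitem{OnSh2} M. A. Onyido and W. Shen, Non-local dispersal equations with almost periodic dependence. II. Asymptotic dynamics of Fisher-KPP equations, arXiv:2111.01274.

\bibitem{RaSh} N. Rawal and W. Shen, Criteria for the existence and lower bounds of principal eigenvalues of time periodic nonlocal dispersal operators and applications, {\it J. Dynam. Differential Equations}, {\bf 24} (2012), 927--954.

\bibitem{SaSh} R. B. Salako and W. Shen, Long time behavior of random and nonautonomous Fisher-KPP equations. Part I. Stability of equilibria and spreading speeds, arXiv:1806.01354.

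\bibitem{Sh} W. Shen, Stability of transition waves and positive entire solutions of Fisher-KPP equations with time and space dependence, {\it Nonlinearity}, {\bf 30} (2017), 3466--3491.

\end{thebibliography}
\end{document}
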